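\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}

\newcommand*{\ind}{\operatorname{ind}}
\newcommand*{\hgt}{\operatorname{ht}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\F}{\mathcal{F}}

\title{Counting induced subgraphs in single-exponential time\\ in every hereditary class of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal C$ be a hereditary class containing at most $c^t$ graphs of order $t$ up to isomorphism. We show that for any $G\in\mathcal C$ of order $n$, the numbers of induced copies in $G$ of all graphs of order $m$ can be computed deterministically in time $C^m n^{O(1)}$, where $C=C(c)$. No sparsity is assumed and no decomposition of $G$ is needed. The result covers proper minor-closed classes, classes with strongly sublinear separators and classes of bounded twin-width. Unless $\mathrm{FPT}=\mathrm{W}[1]$, it fails for every faster computable rate of growth.

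\medskip\noindent
{\footnotesize Keywords: induced subgraph, computational counting, fixed parameter tractability, tiny class.}
\end{abstract}

\section{Introduction}
Given graphs $H$ and $G$, on $m$ and $n$ vertices, let $\ind(H,G)$ be the number of sets $S\subseteq V(G)$ with $G[S]$ isomorphic to $H$. A running time of the form $C^mn^{O(1)}$ for this number is of particular interest because it is polynomial when $m=O(\log n)$. Patterns of this size are the ones needed in Barvinok's method for approximating partition functions \cite{B16,PR17}.

Patel and Regts \cite{PR19} achieved such a running time when $G$ has bounded degree, and asked for which classes of graphs $G$ it is possible \cite[Question 1]{PR19}. Single-exponential algorithms for subgraph problems were given by Dorn \cite{D10} for planar graphs and by Bonsma \cite{Bo12} for graphs of bounded genus. Nederlof \cite{N20} computes $\ind(H,G)$ for planar $G$ in time $2^{O(m/\log m)}n^{O(1)}$. Marx, Pilipczuk and Pilipczuk \cite{MPP26} developed randomised methods for finding patterns in minor-free graphs, and left counting for future work.

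For dense graphs less is known, even about deciding whether $\ind(H,G)>0$. This can be done in time $2^{O(m\log m)}n$ when $G$ is given with a witness of bounded twin-width \cite{TW3}. By a recent theorem of Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT26} it is fixed parameter tractable on all monadically dependent classes, but that theorem does not give a single-exponential bound.

Here we show that it is enough for there to be few patterns. Following \cite{BDSZZ}, we call $G$ \emph{$c$-tiny} if for every $t$ it has at most $c^t$ pairwise non-isomorphic induced subgraphs on $t$ vertices. A hereditary class is \emph{tiny} if, for some $c$, it has at most $c^t$ graphs on $t$ vertices up to isomorphism.

\begin{theorem}\label{thm:main}
For every $c$ there are a constant $C$ and a deterministic algorithm with the following property. Given $m$ and a $c$-tiny graph $G$ on $n$ vertices, it lists all $m$-vertex graphs $H$ with $\ind(H,G)>0$, together with the numbers $\ind(H,G)$, in time $C^mn^{O(1)}$. The exponent of $n$ does not depend on $c$.
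\end{theorem}

\begin{rem}
The tiny classes include all proper minor-closed classes \cite{AFS12}, all subgraph-closed classes with strongly sublinear separators \cite{BBK03} and all hereditary classes of bounded twin-width \cite{BNOST}. They also include the finite induced subgraphs of any locally finite Cayley graph, whose twin-width can be unbounded \cite{TW7}.
\end{rem}

Exponential growth is the exact threshold for such a result. Here $o(m)$ is understood in the usual computable sense.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $\mathcal C$ be hereditary and closed under disjoint unions. The list in Theorem~\ref{thm:main} can be computed in time $C^mn^{O(1)}$ for $G\in\mathcal C$, for some $C$, if and only if $\mathcal C$ is tiny.
\item[(ii)] Let $g$ be computable, non-decreasing and unbounded. There is a subgraph-closed class of $2$-degenerate graphs, with at most $g(t)^t$ graphs on $t$ vertices for all large $t$, on which $\ind(H,G)>0$ cannot be decided in time $2^{O(m)}n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
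\item[(iii)] There is a tiny class on which $\ind(H,G)>0$ cannot be decided in time $2^{o(m)}n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{itemize}
\end{theorem}

Let us explain where the difficulty lies. As in \cite{PR19}, all induced subgraph counts can be recovered from the connected ones. But a tiny graph may have $\binom nm$ connected sets, so we cannot enumerate them. We therefore reach $G$ through a sequence of \emph{flips}, which are obtained by labelling the vertices and complementing the edges between some pairs of labels. The labels are gradually forgotten, much as in algorithms for twin-width and merge-width \cite{TW3,DT25}. We need every flip in the sequence to have few connected labelled subgraphs. When one has too many, we put weight on those subgraphs, choose a new flip in which all neighbourhoods have bounded weight, and start again. A counting argument shows that this happens only $O(n)$ times.

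Theorem~\ref{thm:sharp}(i) concerns the whole list. For a single pattern we do not obtain a characterisation, since graphs of maximum degree three are tractable and do not form a tiny class.

\begin{ques}
Is there a growth condition, satisfied both by tiny classes and by classes of bounded degree, which characterises the hereditary classes where $\ind(H,G)$ can be computed in time $2^{O(m)}n^{O(1)}$?
\end{ques}

\noindent{\bf Organization}
In Section~\ref{sec:rooted} we prove that a tiny graph still has exponentially many induced subgraphs when some vertices are given names. Section~\ref{sec:flips} explains how to compute with flips and how to choose them. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Throughout, $c\ge2$ and logarithms are to base two. The notation $O(\cdot)$ hides absolute constants, and $O_c(\cdot)$ hides constants that depend on $c$.

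\section{Counting rooted subgraphs}\label{sec:rooted}
For a finite set $A$, an \emph{$A$-graph} is a graph whose vertex set contains $A$. Its \emph{$A$-type} is its class under isomorphisms that fix each element of $A$. The main result of this section is the following.

\begin{theorem}\label{thm:rooted}
Let $G$ be $c$-tiny and let $A\subseteq V(G)$. The graphs $G[X]$ with $A\subseteq X$ and $|X|\le t$ have at most $2^{O_c(t)}$ distinct $A$-types.
\end{theorem}

The obvious bound has an extra factor $|A|!$. To remove it we pass from dense graphs to sparse graphs, from these to forests, and from forests to functions. We use without comment that there are $2^{O(t)}$ ways to add $t$ vertices to a given graph by hanging trees from its vertices and adding tree components.

\subsection{Neighbourhood complexity}
An \emph{edge in direction $a$} of a set $R\subseteq\{0,1\}^A$ is a pair of its vectors that differ only in coordinate $a$.

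\begin{lemma}[\cite{HLW94,H95}]\label{lem:hlw}
If $R$ has VC-dimension at most $d$, then its edges can be oriented with all outdegrees at most $d$. In particular it has at most $d|R|$ edges.
\end{lemma}

Improving on \cite{BDSZ}, Sylvester, Zamaraev and Zhukovskii \cite{SZZ26} showed that small classes, which include the tiny ones, have linear neighbourhood complexity. We need the constant to be polynomial in $c$, so we prove the version that we use. A \emph{line} of a matrix is a row or a column.

\begin{lemma}\label{lem:linear}
Suppose that, for every $j$, a $0/1$ matrix has at most $c^j$ submatrices with $j$ lines, up to permuting rows and columns. Then its rows have VC-dimension $O(\log c)$, and they have at most $c^{O(1)}|A|$ restrictions to any nonempty set $A$ of columns.
\end{lemma}

\begin{proof}
If $d$ columns are shattered then $\binom{2^d}{d}/d!\le c^{2d}$, so $2^d\le c^2d^2$. Fix a bound $1\le d=O(\log c)$ on the VC-dimension. Write $R_A$ for the set of restrictions of rows to $A$. Let $K\ge10d$ be an integer, and call a nonempty set $A$ \emph{rich} if $R_A$ has at least $K$ edges in every direction. If no set is rich, then deleting columns one at a time gives $|R_A|\le K|A|$. So it suffices to show that a rich set forces $K\le c^{O(1)}$.

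Let $A$ be a minimal rich set and put $s=|A|\ge2$. Fix $K$ edges in each direction. For two fixed edges $e,e'$ with the same direction, let $\Delta(e,e')$ be the nonempty set of other coordinates in which they differ. Choose $x_a\in(0,1)$ for $a\in A$ so that
\begin{equation}\label{eq:priority}
\sum_{\{e,e'\}}|\Delta(e,e')|\min_{a\in\Delta(e,e')}x_a\le3K^2s
\qquad\text{and}\qquad\sum_{a\in A}\ln(1/x_a)\le3s.
\end{equation}
Independent uniform values do this with positive probability, by Markov's inequality.

We list $A$ as $a_1,\dots,a_s$, with $a_1$ arbitrary. For $i\ge2$ the set $A'=\{a_1,\dots,a_{i-1}\}$ is not rich. Hence two fixed edges $e_i,e_i'$ in some direction $b_i\in A'$ have $\Delta_i=\Delta(e_i,e_i')$ disjoint from $A'$. Let $a_i\in\Delta_i$ minimise $x$. This step increases the number of distinct restrictions of the fixed edges in direction $b_i$, so each direction is used at most $K$ times.

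Let $R_0$ consist of the at most $4s$ vectors in the edges $e_i,e_i'$, and let $\delta(a)$ be the number of edges of $R_0$ in direction $a$. Lemma~\ref{lem:hlw} gives $\sum_i\delta(b_i)\le4dKs$. Let $\Gamma$ be the group of permutations of $A$ that preserve $R_0$. Given the images of $a_1,\dots,a_{i-1}$ under an element of $\Gamma$, there are at most $\delta(b_i)^2$ choices for the images of $e_i,e_i'$, and then $|\Delta_i|$ for that of $a_i$. By \eqref{eq:priority} and the inequality of arithmetic and geometric means,
\[
|\Gamma|\le s\prod_{i=2}^s\delta(b_i)^2\,\bigl(|\Delta_i|x_{a_i}\bigr)\,x_{a_i}^{-1}\le\bigl(O(d^2K^4)\bigr)^s.
\]

Also $|R_A|\ge Ks/d$, so there are at least $(K/10d)^{5s}$ ways to add $5s$ further vectors to $R_0$. If two choices give isomorphic matrices, with the rows of $R_0$ marked, then they are related by an element of $\Gamma$. Therefore $(K/10d)^{5s}\le(2c)^{10s}|\Gamma|$, and $K=O(d^7c^{10})$.
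\end{proof}

Write $E(u,v)$ for the adjacency matrix of a $c$-tiny graph $G$, with zero diagonal. It satisfies the hypothesis of Lemma~\ref{lem:linear} with $6c$ in place of $c$. For $B\subseteq V(G)$, a \emph{$B$-class} is a maximal set of vertices with the same neighbours in $B$. Thus there are positive integers $d,\kappa=O_c(1)$ such that the neighbourhoods in $G$ have VC-dimension at most $d$, and there are at most $\kappa|B|$ $B$-classes when $B\ne\emptyset$. We keep this notation. The next lemma follows Haussler's proof of his packing lemma \cite{H95}.

\begin{lemma}\label{lem:twins}
Let $U\subseteq V(G)$ with $s=|U|\ge2\kappa$. We can choose $B\subseteq U$, and a representative in $U$ of each $B$-class meeting $U$, so that the following holds. Let $\pi(u)$ be the representative of the class of $u$, and let
\[
\Delta(u)=\{v\in U:E(u,v)\ne E(\pi(u),v)\}.
\]
Then at least $s/4$ vertices $u\in U$ are not representatives and satisfy $|\Delta(u)|\le16\kappa d$.
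\end{lemma}

\begin{proof}
Put $k=\lfloor s/2\kappa\rfloor$. A vertex $b$ divides the part in $U$ of each $B$-class into neighbours and non-neighbours. Let $z(B,b)$ be the sum, over the classes, of the size of the smaller side. For a sequence $b_1,\dots,b_{k+1}$ in $U$, weight each vector in $\{0,1\}^{k+1}$ by the number of $u\in U$ with that adjacency vector. Then $\sum_iz(\{b_j:j\ne i\},b_i)$ is the sum, over the edges between occurring vectors, of the smaller weight. By Lemma~\ref{lem:hlw} it is at most $ds$.

Averaging over all sequences gives a nonempty $B$ with $|B|\le k$ and $\sum_{b\in U}z(B,b)\le ds^2/(k+1)\le2\kappa ds$. For uniformly random representatives, the expectation of $\sum_u|\Delta(u)|$ is at most twice this sum. So for some choice at most $s/4$ vertices have $|\Delta(u)|>16\kappa d$. There are at most $\kappa k\le s/2$ representatives.
\end{proof}

\subsection{Spanning forests}
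\begin{df}
A class of graphs is \emph{$c$-thin} if it is closed under subgraphs, has at most $c^j$ graphs on $j$ vertices up to isomorphism for every $j$, and has no member with two adjacent vertices of degree at least three.
\end{df}

A $j$-vertex member has at most $2j$ edges, so marking its vertices and edges with boundedly many symbols costs a factor $2^{O(j)}$.

\begin{lemma}\label{lem:private}
There is an absolute constant $\alpha\ge1$ with the following property. Let $F$ belong to a $c$-thin class and let $\emptyset\ne S\subseteq V(F)$. Let $Z_1,Z_2,\dots$ be disjoint connected sets in $F-S$, each of size at most $w$, and let $N_i$ be a set of neighbours of $Z_i$ in $S$. Then there are at most $c^{\alpha w}|S|$ distinct sets $N_i$.
\end{lemma}

\begin{proof}
Consider the incidence matrix of the sets $N_i$ with $S$. A submatrix with $j$ lines is determined by a subgraph of $F$ on at most $wj$ vertices. Take the chosen vertices of $S$, marked, the chosen graphs $F[Z_i]$, and the edges from $Z_i$ to the chosen vertices of $N_i$. Now apply Lemma~\ref{lem:linear} with $(4c)^w$ in place of $c$.
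\end{proof}

Spanning trees were used to control automorphisms in \cite{BDSZ}. We need a forest that has almost no symmetry beyond that of the whole graph. The first step is an exchange argument in the style of \cite{FR94}.

\begin{lemma}\label{lem:forest}
Every $t$-vertex graph $F$ in a $c$-thin class has a rooted spanning forest $T$ such that there are at most $c^{O(t)}$ distinct graphs $\sigma F$ on $V(F)$, where $\sigma$ ranges over the automorphisms of the rooted forest $T$.
\end{lemma}

\begin{proof}
Among spanning forests with the same components as $F$, let $T$ minimise $\sum_v(\deg v)^2$. Here and below $\deg$ refers to $T$. Root $T$ arbitrarily. A \emph{branch at $v$} is the vertex set $M$ of the subtree rooted at a child of $v$. Let $\hgt(M)$ be the largest number of vertices on a downward path in $M$, and let $\partial M$ be the set of neighbours of $M$ in $F$ outside $M$. Call $M$ \emph{light} if
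\[
\deg v\ge16,\qquad|M|\le\sqrt{\deg v},\qquad c^{\alpha\hgt(M)}\le\sqrt{\deg v}.
\]

\emph{Step 1: neighbours of light branches.}
If $M$ is a light branch at $v$, then
\begin{equation}\label{eq:hub}
\deg h\ge\tfrac12\deg v>\deg u\qquad\text{for all }h\in\partial M,\ u\in M.
\end{equation}
The second inequality holds since $\deg u\le|M|$. For the first, let $h\ne v$ be adjacent to $u\in M$, and replace the edge of $T$ from $M$ to $v$ by $uh$. Minimality gives $(2\deg h+1)+(2\deg u+1)\ge2\deg v-1$, which suffices. In particular $h$ has degree at least three in $F$, so each vertex of $M$ has at most two neighbours in $\partial M$.

Say that $v$, and each branch at $v$, has \emph{scale} $j$ if $2^j\le\deg v<2^{j+1}$. For $j\ge4$ let $S_j=\{h:\deg h\ge2^{j-1}\}$. The light branches of scale $j$ avoid $S_j$, so they are pairwise disjoint, and they satisfy $\partial M\subseteq S_j$. Also
\begin{equation}\label{eq:scales}
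\sum_j2^j|S_j|\le4\sum_v\deg v\le8t.
\end{equation}

\emph{Step 2: few vertices see all the neighbours.}
At each $v$ choose a minimal family of light branches whose sets $\partial M$ have the same union as those of all light branches at $v$. Call its members \emph{witnesses}. Each witness $M$ at $v$ has a vertex $h\in\partial M$ adjacent to no other witness at $v$, and contains a path on at most $\hgt(M)$ vertices that is adjacent to both $v$ and $h$. Each set $\{v,h\}$ arises at most twice. By Lemma~\ref{lem:private} there are at most $2\cdot2^{(j+1)/2}|S_j|$ witnesses of scale $j$. Each has at most $2^{(j+1)/2}$ vertices, so by \eqref{eq:scales} the sizes of all witnesses sum to at most $32t$.

For a light branch $M$, consider the maximal light branches properly contained in it. Delete those that are not witnesses, and let $w(M)$ be the size of what remains. The remaining set is connected and adjacent to all of $\partial M$. Hence $|\partial M|\le2w(M)$. Each vertex has at most one smallest light branch containing it, and each witness has at most one smallest light branch properly containing it. So
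\begin{equation}\label{eq:w}
\sum_{M\text{ light}}w(M)\le t+32t.
\end{equation}

\emph{Step 3: groups.}
Divide the branches at $v$ into \emph{groups}. Light branches are grouped by the set $\partial M$, and each other branch forms its own group. Let $\mu_v$ be the multinomial coefficient of the group sizes. We claim that
\begin{equation}\label{eq:Pi}
\Pi:=\prod_v\mu_v\le c^{O(t)}.
\end{equation}
Number the groups at $v$, taking the light groups first, in increasing order of their least value of $w$. Let $\rho(M)$ be the number of the group containing $M$. Since $\sum_{\rho\ge1}1/(2\rho^2)\le1$, the multinomial theorem gives $\mu_v\le\prod_{M\text{ at }v}2\rho(M)^2$. So it suffices to show that $\sum_M\log\rho(M)=O(t\log c)$.

If $M$ is not light, then $\log\rho(M)\le\log\deg v=O(1+\log|M|+\hgt(M)\log c)$. At each $v$ set aside one largest and one tallest branch. These contribute at most $2\deg v$. Among the remaining branches, over all $v$, at most $t/x$ have size at least $x$, so $\sum\log|M|=O(t)$. Their heights sum to at most $t$, because the paths that descend from their roots through tallest branches are disjoint.

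For light branches, let $g_v(w)$ be the number of groups at $v$ containing a light branch with $w(M)\le w$. Then $\rho(M)\le g_v(w(M))$. A set $\partial M$ with $w(M)\le w$ occurs at no more than $2w$ vertices $v$, since it contains $v$. Lemma~\ref{lem:private}, applied at each scale to the sets from Step 2, and \eqref{eq:scales} give $\sum_vg_v(w)\deg v\le32wc^{\alpha w}t$. Therefore
\[
\sum_{M\text{ light}}\frac{\rho(M)}{(2c^\alpha)^{w(M)}}\le\sum_{w\ge1}32w2^{-w}t=64t.
\]
Using $\log x\le x$ and \eqref{eq:w}, we get $\sum_{M\text{ light}}\log\rho(M)\le64t+33t\log(2c^\alpha)$. This proves \eqref{eq:Pi}.

\emph{Step 4: blocks.}
For a rooted subtree $Z$, let $\omega(Z)$ be the product over $v\in Z$ of the factorial of the number of children of $v$ in $Z$. This bounds the number of automorphisms of $Z$. Working upwards from the leaves, we choose a \emph{leader} in each group and call the other members \emph{followers}. The \emph{top} of a branch or component is what remains after deleting the followers properly contained in it. As leader we take a member whose top $Y$ minimises $c^{|Y|}\omega(Y)$.

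If $M$ is light, then its top is adjacent to all of $\partial M$. This follows by induction on $|M|$, since a vertex of $\partial M$ adjacent to a maximal follower inside $M$ is also adjacent to the leader of that follower.

The tops of the followers and of the components partition $V(F)$ into \emph{blocks}. A vertex has exactly one child from each of its groups in its own block. So $\prod_Z\omega(Z)\le\Pi$, where $Z$ ranges over the blocks.

\emph{Step 5: describing $\sigma F$.}
Transport the groups and leaders by $\sigma$. There are at most $2^t$ possibilities for the lists of group sizes, then $\Pi$ for the groups, and $2^t$ for the leaders. These data determine the blocks. From now on adjacency refers to $\sigma F$. We take the blocks from the roots downwards. For the top $Z$ of a follower or component $M$, we describe the edges from $Z$ to $Z\cup\partial M$. Every edge is described in this way, because if $Z$ has a neighbour in $M\setminus Z$, the edge is described with the block of that neighbour.

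If $M$ is a component, give the isomorphism class of the graph on $Z$, with its rooted tree marked, and an isomorphism from that tree to $Z$. There are at most $c^{O(|Z|)}\omega(Z)$ possibilities.

Suppose that $M$ is a follower. Let $M_0$ be its leader and $Y$ the top of $M_0$. Then $Y$ lies in an earlier block, and all edges from $Y$ to $\partial M_0=\partial M$ were described with that block. Indeed, an edge $yh$ that was not described would have $h\in M'$ and $y\in\partial M'$ for some follower $M'$. Applying \eqref{eq:hub} to $M_0$ and to $M'$ would give $\deg h>\deg y>\deg h$.

Now give the isomorphism class of the graph on $Y\cup\partial M\cup Z$, with these three sets and the two rooted trees marked. Give also isomorphisms from the two trees to $Y$ and $Z$. Each vertex of $\partial M$ has a neighbour in $Y$, and that neighbour has at most two neighbours in $\partial M$, which are known. So one more bit identifies each vertex of $\partial M$. As $|\partial M|\le2|Y|$, the choice of leader bounds the number of possibilities by
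\[
c^{O(|Y|+|Z|)}\omega(Y)\omega(Z)\le\bigl(c^{|Z|}\omega(Z)\bigr)^{O(1)}.
\]
The product over all blocks is $(c^t\Pi)^{O(1)}=c^{O(t)}$.
\end{proof}

Choose one such forest for each isomorphism class, and transport it to each $A$-graph $X$ in that class. Call the result $T(X)$. If $X$ and $X'$ are isomorphic and $T(X)=T(X')$, then $X'=\sigma X$ for an automorphism $\sigma$ of this forest. Thus, for $A$-graphs with at most $t$ vertices in a $c$-thin class,
\begin{equation}\label{eq:forest}
\text{the $A$-type of $T(X)$ leaves at most $c^{O(t)}$ possibilities for the $A$-type of $X$.}
\end{equation}

\subsection{Amalgams}
We regard a partial function $f$ on $A$ as the set of arcs $a\to f(a)$. For partial functions $f_1,f_2,f_3$ without fixed points, let $Y(f_1,f_2,f_3)$ be the $A$-graph in which each arc of each $f_r$ is replaced by a path with one new middle vertex.

\begin{lemma}\label{lem:functions}
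Let $\Phi$ be a family of partial functions on $A$ without fixed points, closed under restriction. Suppose that the graphs $Y(f_1,f_2,f_3)$ with $f_r\in\Phi$ all lie in one $\gamma$-thin class, where $\gamma\ge2$. If $\Omega\subseteq A$ and $|\Omega|\le2k$, then at most $\gamma^{O(k)}$ members of $\Phi$ consist of $k$ arcs inside $\Omega$.
\end{lemma}

\begin{proof}
Let $K\ge0$ be least such that this number is at most $2^{Kk}$ for all $k\ge1$ and all such $\Omega$. We may assume that $K>0$, and take $k$ and $\Omega$ attaining equality. We count the $2^{3Kk}$ triples of these functions.

Discard $A\setminus\Omega$, so that $Y=Y(f_1,f_2,f_3)$ is an $\Omega$-graph with at most $5k$ vertices. By \eqref{eq:forest}, the $\Omega$-type of $T(Y)$ determines that of $Y$, and hence the triple, up to $\gamma^{O(k)}$ choices. Let $f_r'$ consist of the arcs of $f_r$ whose paths lie entirely in $T(Y)$. The other middle vertices have degree at most one in $T(Y)$. So $f_1',f_2',f_3'$ determine the $\Omega$-type of $T(Y)$ up to $2^{O(k)}$ choices.

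Since $T(Y)$ is a forest, the sizes $k_r$ of the $f_r'$ sum to at most $2k$. Given $k_r$ and the set of ends of its arcs, there are at most $2^{Kk_r}$ choices for $f_r'$. Hence $2^{3Kk}\le\gamma^{O(k)}2^{2Kk}$, and $K=O(\log\gamma)$.
\end{proof}

Suppose that $A$ is an independent set in each of three $A$-graphs. Their \emph{amalgam} is obtained from disjoint copies of them by identifying the copies of each $a\in A$.

\begin{proposition}\label{prop:amalgam}
Let $\mathcal X$ be a family of $A$-graphs in which $A$ is independent. Suppose that the amalgams of three members, with repetition allowed, all lie in one $c$-thin class. Then the members with at most $t$ vertices have at most $c^{O(t)}$ $A$-types.
\end{proposition}

\begin{proof}
By \eqref{eq:forest} it suffices to count the $A$-types of the forests $T(X)$. At the cost of a factor $2^{O(t)}$, delete the vertices whose subtrees miss $A$. For each remaining vertex $x$, let $\beta(x)$ be the nearest element of $A$ in its subtree, with ties broken by a fixed order on $A$. The set $P_a=\beta^{-1}(a)$ is a path going upwards from $a$. Put $\ell(a)=|P_a|$.

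If the highest vertex of $P_a$ has a parent $x$, call the edge between them \emph{special} and set $f(a)=\beta(x)$. The distance $h(a)$ from $x$ to $f(a)$ is at most $\ell(a)$. The $A$-type of the forest is determined by $\ell$, $h$ and $f$. Since $\sum_a\ell(a)\le t$, there are $2^{O(t)}$ choices for $\ell$, $h$ and the domain of $f$. Fix them.

Let $A_i$ be the set of $a$ in this domain with $2^i\le\ell(a)<2^{i+1}$. Then $|A_i|\le t/2^i$, so there are at most $\prod_i(e2^i)^{t/2^i}=2^{O(t)}$ choices for the sets $f(A_i)$. Fix these too. Let $\Phi_i$ consist of the restrictions to subsets of $A_i$ of the functions $f$ that arise.

We claim that $\Phi_i$ satisfies Lemma~\ref{lem:functions} with $\gamma=c^{O(2^i)}$. A $j$-vertex subgraph of $Y(f_1,f_2,f_3)$ is determined, up to $2^{O(j)}$ choices, by the multigraph of the at most $j$ arcs whose paths it contains entirely. For each such arc $a\to f_r(a)$, take the path from $a$ to $f_r(a)$ in the forest that gave $f_r$. It has at most $2^{i+2}$ vertices and exactly one special edge. The union of these paths is a subgraph of an amalgam. Mark each edge with its index $r$, its direction, and whether it is special. The arcs are recovered by descending from the two ends of each special edge along non-special edges with the same index. There are $c^{O(2^ij)}$ marked subgraphs up to isomorphism, which proves the claim.

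Applying the lemma with $\Omega=A_i\cup f(A_i)$, we see that there are at most $\prod_ic^{O(2^i|A_i|)}=c^{O(t)}$ choices for $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rooted}}
We associate a sparse $A$-graph $S(X)$ with each $X$. Put $U_0=X$. While $|U_i|\ge2\kappa$, apply Lemma~\ref{lem:twins} to $U_i$. Give \emph{level $i$} to the at least $|U_i|/4$ vertices in its conclusion, and delete them to obtain $U_{i+1}$. From each vertex $u$ of level $i$, draw an arc to $\pi(u)$ and an arc of a second kind to each $v\in\Delta(u)\setminus\{u\}$. Replace each of these arcs by a path with $i+1$ new inner vertices. Let $S(X)$ consist of $X$ and all these paths. Since $|U_i|\le(3/4)^it$, it has $O_c(t)$ vertices.

For $u$ of level $i$ and $v\in U_i\setminus\{u\}$, the values $E(u,v)$ and $E(\pi(u),v)$ differ exactly when $v\in\Delta(u)$. As $\pi(u)\in U_{i+1}$, this recovers $G[U_i]$ from $G[U_{i+1}]$ and the arcs: first treat $v\in U_{i+1}$, and then $v$ of level $i$. So the $A$-type of $S(X)$ determines that of $G[X]$ up to $2^{O_c(t)}$ choices. These specify the set $X$ in $S(X)$, the direction and kind of each path, and the graph on the last set $U_i$.

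By Proposition~\ref{prop:amalgam}, it remains to show that the amalgams of graphs $S(X_1)$, $S(X_2)$, $S(X_3)$ have altogether $2^{O_c(j)}$ subgraphs on $j$ vertices, up to isomorphism. Such a subgraph is obtained by adding trees to the union of the paths that it contains entirely. So it suffices to describe the corresponding arcs. Each has an index $r\in\{1,2,3\}$ and a level $i$, and the numbers $i+1$ sum to at most $j$.

For each pair $(r,i)$, mark the following vertices of $G$:
\begin{itemize}
\item the tails $u$ and the heads of these arcs;
\item the representatives $\pi(u)$ of the tails;
\item a minimal subset of the corresponding set $B$ on which the marked representatives have distinct neighbourhoods.
\end{itemize}
The last set is smaller than the set of marked representatives, so there are at most four marks per arc. A mark of level $i$ can be written with $O(i+1)$ bits. Let $W$ be the set of marked vertices, and record also which of them lie in $A$. As $G$ is $c$-tiny, there are $2^{O_c(j)}$ possibilities for the marked graph $G[W]$, up to isomorphism.

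This marked graph determines $\pi(u)$ for each tail $u$. It is the unique marked representative that agrees with $u$ on the marked subset of $B$. Hence it also determines which marked heads lie in $\Delta(u)$. This leaves at most $16\kappa d+1$ candidate arcs at each tail, and $O_c(j)$ further bits say which are present. Finally, two occurrences of a vertex with different indices are identified in the amalgam exactly when the vertex lies in $A$. This proves the theorem.

\section{Computing with flips}\label{sec:flips}
Fix $G$ and $m\le n$, and put $V=V(G)$. Let $\U$ be a list of subsets of $V$, which we call \emph{features}. Our lists will have length $O(n)$. The \emph{label} of a vertex records which features contain it. A graph $D$ on $V$ is a \emph{$\U$-flip} of $G$ if its adjacency on distinct vertices is $E(u,v)\oplus\Lambda(u,v)$. Here $\oplus$ is addition modulo two, and $\Lambda$ is a given symmetric function that depends only on the labels of $u$ and $v$.

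We write $(D,\U)$ for the graph $D$ with these labels, and call it a \emph{stage}. Isomorphisms of labelled graphs, and the numbers $\ind$, respect labels. The \emph{table} of a stage lists its connected induced subgraphs on at most $m$ vertices, up to isomorphism, with the number of copies of each. We compare labelled graphs on at most $m$ vertices by canonical forms, computed in time $2^{O(m)}$ \cite{BL83}.

\subsection{Passing between tables}
The first lemma uses the additivity argument of \cite{CF16,PR17,PR19}.

\begin{lemma}\label{lem:oracle}
Given the table of a stage, with at most $L$ entries, we can count the induced copies in that stage of any labelled graph $F$ on at most $m$ vertices in time $(2^mLn)^{O(1)}$.
\end{lemma}

\begin{proof}
Introduce a variable for each connected labelled graph, with degree equal to its order. Let $x^F$ be the product of the variables of the components of $F$. For a labelled graph $X$ define the formal series
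\[
Z(X)=\sum_{S\subseteq V(X)}x^{X[S]},\qquad
\psi(X)=\sum_{S\subseteq V(X)}(-1)^{|V(X)\setminus S|}\log Z(X[S]),
\]
where the logarithm is the formal natural one. Expand $\log Z(X)$ as a sum over sequences of nonempty subsets. Then $\psi(X)$ consists of the terms whose subsets cover $V(X)$, so it has no term of degree below $|V(X)|$. Since $\log Z$ is additive over disjoint unions, $\psi(X)=0$ when $X$ is disconnected. M\"obius inversion now shows that, up to terms of degree greater than $m$,
\[
\log Z(D,\U)=\sum_{X\text{ in the table}}\ind\bigl(X,(D,\U)\bigr)\,\psi(X).
\]
We need the coefficient of $x^F$ in the exponential of this series. Compute modulo all monomials that do not divide $x^F$. The resulting algebra has dimension at most $2^m$, and all rational numbers involved have $(m\log n)^{O(1)}$ bits.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(D,\U)$ and $(D',\U')$ be stages. Suppose that either $\U'=\U$, or $D'=D$ and $\U'$ is obtained from $\U$ by deleting one feature. Given the table of $(D,\U)$, with at most $L$ entries, we can in time $(2^mLn)^{O(1)}$ either compute the table of $(D',\U')$ or find $L+1$ of its entries.
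\end{lemma}

\begin{proof}
We can count the copies in $(D',\U')$ of any $F$ on at most $m$ vertices. In the first case, change the edges of $F$ by $\Lambda\oplus\Lambda'$ and apply Lemma~\ref{lem:oracle}. In the second case, restore the deleted bit of each label in all $2^{|V(F)|}$ ways, discard isomorphic duplicates, and add the answers given by Lemma~\ref{lem:oracle}.

Every connected graph with at least two vertices arises by adding a vertex to a connected graph. Start from the single vertices, and test the at most $n2^m$ one-vertex extensions of each entry of order less than $m$. Stop when the table is complete or has $L+1$ entries.
\end{proof}

\subsection{Flips with light neighbourhoods}
The next result is related to flip-separability \cite{Sep25}. We need only radius one, but the weights grow with time, and the number of features ever used must be linear in the total weight. Say that a feature is \emph{determined by} $A\subseteq V$ if it is a union of $A$-classes.

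\begin{proposition}\label{prop:online}
Let $G$ be $c$-tiny. There is a deterministic polynomial-time procedure that receives rational weight functions $w_1,w_2,\dots:V\to[0,1]$, each of total weight at most $m$. It maintains a growing list $\F$ of features and an $\F$-flip $D$ of $G$. Initially $\F$ is empty and $D=G$. After $q$ inputs, with $\nu=w_1+\dots+w_q$, the following hold:
\begin{itemize}
\item[(i)] $|\F|=O_c(qm)$;
\item[(ii)] each feature is determined by a set of $O_c(1)$ vertices;
\item[(iii)] $\nu(N_D(v))=O_c(1)$ for every $v\in V$.
\end{itemize}
\end{proposition}

\begin{proof}
We maintain a set $B$, initially empty. For a $B$-class $P$, put
\[
s(v,P)=1+\min\{\nu(P\cap N_G(v)),\ \nu(P\setminus N_G(v))\}
\]
if both sets are nonempty, and $s(v,P)=0$ otherwise. Let $\theta=(2\kappa+6)^2$. After each input, as long as some vertex $v$ has $\sum_Ps(v,P)>\theta$, add it to $B$.

Each addition splits some classes in two, and has $\sum_P\sqrt{s(v,P)}>\sqrt\theta$. The classes that ever occur form a binary tree with at most $\kappa|B|$ splits. Since weights only grow, at most $\nu(V)/x$ splits had both sides of weight at least $x$ when they were made. Summing over all splits,
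\[
|B|\sqrt\theta\le\sqrt2\,\kappa|B|+\sum_{k\ge0}\sqrt{1+2^{k+1}}\,\frac{\nu(V)}{2^k}\le2\kappa|B|+6\nu(V).
\]
So $|B|\le\nu(V)\le qm$.

When the additions stop, call a class $P$ \emph{heavy} if $\nu(P)>6\theta$. Let $\rho_P$ be the probability distribution proportional to $\nu$ on $P$ if $P$ is heavy, and the point mass at the first vertex of $P$ otherwise. For every $v$ there is a value $a_P(v)\in\{0,1\}$ with
\begin{equation}\label{eq:majority}
\Pr_{u\sim\rho_P}[E(u,v)=a_P(v)]\ge5/6.
\end{equation}
Add to $\F$ the sets $N_G(b)$ for $b\in B$ and the sets $\{v:a_P(v)=1\}$, unless they are already present.

For a fixed heavy class the function $a_P$ does not change as $\nu$ grows, because a side of weight at most $\theta$ also had weight at most $\theta$ earlier. So each class in the tree contributes at most two features, which gives (i). By the theorem of Vapnik and Chervonenkis \cite{VC71}, some multiset of $O(d)$ vertices approximates $\rho_P(N_G(v))$ within $1/4$ for all $v$. Together with \eqref{eq:majority} this gives (ii).

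Let $b(P,Q)$ be the more likely value of $E$ under $\rho_P\times\rho_Q$, taking $0$ in case of a tie. For $u\in P$ and $v\in Q$ put
\[
\Lambda(u,v)=a_P(v)\oplus a_Q(u)\oplus b(P,Q).
\]
This defines the $\F$-flip $D$. Let $X_v$ be the set of all $u$ with $E(u,v)\ne a_P(v)$, where $P$ is the class of $u$. Whether or not $P$ is heavy, $\nu(X_v\cap P)\le6\theta s(v,P)$. So $\nu(X_v)\le6\theta^2$.

For a class $Q$, let $Y_Q$ be the set of all $u$ with $a_Q(u)\ne b(P,Q)$, where again $P$ is the class of $u$. By \eqref{eq:majority}, a random $v\sim\rho_Q$ has $a_P(v)=b(P,Q)$ with probability at least $1/3$, and $E(u,v)=a_Q(u)$ with probability at least $5/6$. Hence each $u\in Y_Q$ lies in $X_v$ with probability at least $1/6$, and $\nu(Y_Q)\le36\theta^2$. For $v\in Q$ we have $N_D(v)\subseteq X_v\cup Y_Q$, which proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
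We first describe the algorithm. Let $K$ be a sufficiently large integer depending on $c$, and put $L=n2^{Km}$. Let $\F_0$ be the list of the $n$ neighbourhoods in $G$. The edgeless graph $D_0$ is an $\F_0$-flip of $G$. For each $j\ge1$ we keep a separate copy of the procedure in Proposition~\ref{prop:online}, with list $\F_j$ and flip $D_j$. Let $\U_j$ be the concatenation of $\F_j,\F_{j+1},\dots$. Let $J\ge1$ be least such that no copy with $j\ge J$ has received an input.

A \emph{pass} computes the tables of the stages
\[
(D_0,\U_0),\ (D_1,\U_0),\ \dots,\ (D_1,\U_1),\ (D_2,\U_1),\ \dots,\ (D_2,\U_2),\ \dots,\ (D_J,\U_J).
\]
Between $(D_j,\U_{j-1})$ and $(D_j,\U_j)$ we delete the features of $\F_{j-1}$ one at a time. The first table just counts the vertices with each label. The others are computed by Lemma~\ref{lem:step}. The last stage is $G$ without labels.

We abandon the pass if a table has more than $L$ entries. Deleting a feature cannot enlarge a table, so this happens at a stage $(D_j,\U_{j-1})$. Choose $L$ entries of its table, and for each find a set $T\subseteq V$ that induces it. To do so, note that we can repeat the computation with all stages restricted to any $S\subseteq V$, since this does not enlarge the earlier tables. We can thus test whether the entry occurs inside $S$, and delete vertices one at a time for as long as it does.

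Let $\mathcal T$ be the resulting family of $L$ sets. Give the $j$th copy of the procedure the input
\[
w(v)=|\{T\in\mathcal T:v\in T\}|/L,
\]
and begin a new pass.

\begin{lemma}\label{lem:few}
If $K$ is large enough, the following holds at all times. If the $j$th copy has received $q$ inputs, then $q\le|\U_{j-1}|$ and $|\F_j|\le|\U_{j-1}|/10$.
\end{lemma}

\begin{proof}
Assume that $q\ge1$. Let $\mathcal T_1,\dots,\mathcal T_q$ be the families that gave the inputs, and let $D^{(i)}$ be the flip $D_j$ at the time when $\mathcal T_i$ was found. Choose $T_i\in\mathcal T_i$ independently and uniformly, and put $W_i=T_1\cup\dots\cup T_i$. Let $e_i$ be the number of pairs in $T_i\times W_{i-1}$ that are adjacent in $D^{(i)}$.

A vertex $u$ lies in $W_{i-1}$ with probability at most $w_1(u)+\dots+w_{i-1}(u)$. By independence and Proposition~\ref{prop:online}(iii), the expectation of $e_i$ is at most $\lambda m$, for some $\lambda=O_c(1)$. Call the sequence $(T_1,\dots,T_q)$ \emph{good} if $\sum_ie_i\le2\lambda qm$. At least $L^q/2$ sequences are good.

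Given $W_q$, we describe a good sequence backwards. Suppose that $W_i$ is known. Name one vertex of $T_i$ and search outwards from it in $D^{(i)}[W_i]$. For each new vertex met, use one bit to say whether it lies in $T_i$, and continue only from vertices of $T_i$. As $T_i$ is connected in $D^{(i)}$, this finds all of it, with at most $m+e_i$ bits. Another $m$ bits specify $T_i\cap W_{i-1}$, and hence $W_{i-1}$. So a good sequence is described within $W_q$ by $q$ vertices and $(2\lambda+2)qm$ bits.

By Proposition~\ref{prop:online}(ii), all features in the present list $\U_{j-1}$ are determined by a set $A$ of size $O_c(|\U_{j-1}|)$. Since the lists only grow, these features include those that define the flips $D^{(i)}$ and those that labelled the members of each $\mathcal T_i$. Call two sets $W,W'$ \emph{equivalent} if $W\cap A=W'\cap A$ and the graphs $G[A\cup W]$ and $G[A\cup W']$ have the same $A$-type. By Theorem~\ref{thm:rooted}, the sets of size at most $qm$ fall into $2^{O_c(|A|+qm)}$ classes. Fix a representative of each.

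The isomorphism that takes $W_q$ to its representative preserves all these features, and hence all the graphs $D^{(i)}$. So we may describe the images of the $T_i$ in the representative. The image of $T_i$ induces the same labelled graph in $D^{(i)}$ as $T_i$ does, and this identifies $T_i$ within $\mathcal T_i$. We conclude that
\[
\tfrac12\,n^q2^{Kqm}=\tfrac12L^q\le n^q\,2^{O_c(|\U_{j-1}|+qm)}.
\]
For large $K$ this gives $qm=O_c(|\U_{j-1}|/K)$, where the implied constant does not depend on $K$. The lemma now follows from Proposition~\ref{prop:online}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_j=|\U_j|$. By Lemma~\ref{lem:few}, $u_j\le u_{j+1}+u_{j-1}/10$ for $j\ge1$, and $u_j=0$ for large $j$. Downward induction gives $u_j\le u_{j-1}/2$. Since $u_0=n+u_1$, we have $u_j\le2n/2^j$ at all times. So there are at most $\sum_ju_j\le4n$ inputs in total, and only copies with $j\le\log n+2$ receive any.

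Each pass has $O(n)$ stages. Including the search for $\mathcal T$, it takes time $(2^mLn)^{O(1)}=2^{O(Km)}n^{O(1)}$. After at most $4n+1$ passes we have the table of $G$. Lemma~\ref{lem:oracle} now computes $\ind(H,G)$ for any $H$ on at most $m$ vertices. To list the graphs that occur, build them up one vertex at a time. At most $c^m$ occur of each order, and each has at most $2^m$ extensions to test.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
For (i), one direction is Theorem~\ref{thm:main}. Conversely, suppose that the list always has at most $C^mn^b$ entries, where $b$ is a positive integer. Let $a_s$ be the number of connected $s$-vertex graphs in $\mathcal C$, and let $G$ be their disjoint union. Taking $m=(b+1)s$ gives
\[
\binom{a_s}{b+1}\le C^{(b+1)s}(sa_s)^b.
\]
So $a_s$ is at most exponential in $s$. Summing over the orders of the components shows that $\mathcal C$ is tiny.

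For (ii) and (iii), let $\gamma(N)$ be a non-decreasing integer function, computable in time polynomial in $N$, with $1\le\gamma(N)\le\sqrt{\log N}$ for $N\ge2$. Put $r(N)=\lceil\log N/\gamma(N)\rceil$. Let $\mathcal C_\gamma$ consist of the subgraphs of the graphs obtained from $K_N$, for $N\ge2$, by subdividing each edge $r(N)$ times. These graphs are $2$-degenerate.

Consider a member on $t$ vertices that contains $e\ge1$ complete subdivided edges. Then $e\le t/r(N)$. Also $\sqrt{\log N}\le r(N)\le t$, so $N\le2^{t^2}$. The ends of these edges can be listed with $O(e\log N)=O(t\gamma(N))$ bits, and the rest of the graph is obtained by adding trees. Hence $\mathcal C_\gamma$ has at most $2^{O(t\gamma(2^{t^2}))}$ graphs on $t$ vertices. For (iii) take $\gamma=1$, so that the class is tiny. For (ii) take $\gamma$ unbounded, but growing so slowly that this number is at most $g(t)^t$ for large $t$.

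Given an $N$-vertex graph $\Gamma$ and $k\ge4$, obtain $G$ from $\Gamma$ and $H$ from $K_k$ by subdividing each edge $r(N)$ times. Then $G\in\mathcal C_\gamma$. Vertices of degree at least three in $G$ are vertices of $\Gamma$, so $\ind(H,G)>0$ exactly when $\Gamma$ has a $k$-clique. Moreover
\[
r(N)\le m\le k^2\bigl(1+\log N/\gamma(N)\bigr).
\]
In case (ii) the factor $2^{O(m)}$, and in case (iii) the factor $2^{o(m)}$, is at most $N$ once $N$ exceeds a computable function of $k$. Smaller instances can be solved by brute force. Either algorithm would therefore make the clique problem fixed parameter tractable, and that problem is $\mathrm W[1]$-complete \cite{DF95}.

\section{Concluding remarks}
Consider a graph polynomial whose $i$th coefficient is a linear combination of the numbers $\ind(H,G)$ with $|V(H)|=O(i)$, with weights computable in time $2^{O(i)}$. On a tiny class, Theorem~\ref{thm:main} computes its first $m$ coefficients in time single-exponential in $m$ and polynomial in $n$. Thus the computation of coefficients in \cite{PR17}, which makes Barvinok's method run in polynomial time, is available on every tiny class. Neither a degree bound nor multiplicativity of the polynomial is needed.

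The algorithm also handles graphs of maximum degree $\Delta$. These have $n\Delta^{O(m)}$ connected sets of size at most $m$, so the first pass succeeds for large $K$, and Lemma~\ref{lem:oracle} then gives $\ind(H,G)$. However, the bound in \cite{PR19} is linear in $n$ and has a small base, whereas our polynomial is not linear and our constant $C$ is very large. We do not know whether time $2^{O_c(m)}(|V(G)|+|E(G)|)$ is possible for all $c$-tiny graphs.

\end{document}
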